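\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\Tr{\mathrm{Tr}}
\def\Coh{\mathrm{H}}
\def\O{{\mathcal O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[Integral symplectic embeddings of inertia groups]
{Integral symplectic embeddings of inertia groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction and notation}

The purpose of this note is to give a short proof of the Embedding
Theorem of Silverberg and Zarhin. Their work on semistable reduction
of abelian varieties \cite{SZAl} raised the question of which finite
inertia subgroups of $\Sp_{2d}(\Q_\ell)$ can be realized inside
$\Sp_{2d}(\Z_\ell)$. They showed in \cite{SZcomp} that conjugation in
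$\GL_{2d}(\Q_\ell)$ does not always suffice, and in \cite{SZ} that an
abstract embedding always exists when $\ell\ge 5$.

In what follows $\ell$ denotes an odd prime and $K$ an arbitrary finite
extension of $\Q_\ell$. We consider finite groups $G=H\rtimes L$, where
$\#H$ is prime to $\ell$ and $L$ is a cyclic $\ell$-group with generator
$c$. This class of groups is closed under quotients, and contains the
finite inertia groups in every residue characteristic $p\ne\ell$.
For a finite extension $E$ of $\Q_\ell$ we write $\O_E$ for its
valuation ring and $k_E$ for its residue field. We fix a uniformizer
$\pi$ of $K$.

\begin{thm}[Embedding Theorem]
Suppose $d\ge1$ and $G$ is isomorphic to a subgroup of $\Sp_{2d}(K)$.
Then $G$ is isomorphic to a subgroup of $\Sp_{2d}(\O_K)$.
\end{thm}

Theorem 1.1 of \cite{SZ} is the case where $\ell\ge5$, the extension
$K/\Q_\ell$ is unramified, and $K[H]$ is a product of matrix algebras
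over fields. (We cite the arXiv version. According to its
acknowledgments, the journal version also discusses $\ell=3$. We have
not seen that discussion, and claim no priority for that case.)

Allowing ramified $K$ is what shortens the proof. It lets us enlarge
$K$ during an induction on $d$, until the representation is simple and
its self-adjoint endomorphisms are scalars. At that point either there
is a self-dual lattice, or the residue field carries an absolutely
irreducible symplectic representation of half the dimension. The latter
lifts to $\O_K$ because Schur's Lemma kills the obstruction. If the lift
is not faithful, then $L$ fits into the other half. Thus we need neither
the Extension Theorem of \cite{SZ}, nor induced representations, nor a
separate treatment of symmetric forms.

Our main tool is the next result, which is proved in \S\ref{redproof}.
It is a consequence of classical ideas of Clifford \cite{Clifford}.

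\begin{thm}[Reduction Theorem]
Suppose $F$ is a finite extension of $\Q_\ell$ with uniformizer
$\lambda$, $V$ is an absolutely simple $F[G]$-module, and $T$ is a
$G$-stable $\O_F$-lattice in $V$. Then $T/\lambda T$ is an absolutely
simple $k_F[G]$-module, and every $G$-stable $\O_F$-lattice in $V$
is $\lambda^iT$ for some $i\in\Z$.
\end{thm}

From \cite{SZ} we retain the reduction to simple modules, the rescaling
of the form, and the idea of restoring faithfulness by adding a
representation of $G/H$. The residual form used in \S\ref{mainproof}
appears in the proof of Theorem 5.1 of \cite{SZcomp}; see also Remark
5.5 there, and \cite{SerreOrth}. The lifting argument is the standard
one from deformation theory, as in \cite{Mazur}.

\section{Proof of the Reduction Theorem}
\label{redproof}

For the first assertion, it suffices to show that $T/\lambda T$ is
simple after $F$ is replaced by any finite extension containing the
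$\#G$-th roots of unity. So assume that $F$ contains them.

Conjugation by $c$ splits the algebra $A=\End_{F[H]}(V)$ into eigenspaces
$$A_\alpha=\{u\in A\mid cuc^{-1}=\alpha u\},$$
and $A_1=F$ by Schur's Lemma. A non-zero $u\in A_\alpha$ has $G$-stable
kernel, so it is invertible and $A_\alpha=uA_1=Fu$. It follows that the
eigenvalues form a finite subgroup of $F^*$, and if $\alpha$ generates
this subgroup then $A=F[u]$. Thus $A$ is commutative, so
$V=V_1\oplus\dots\oplus V_r$ with pairwise non-isomorphic simple
$F[H]$-modules $V_j$. As $V$ is simple, $G$ permutes them transitively.

Since $\ell\nmid\#H$, the central idempotents of $F[H]$ lie in
$\O_F[H]$, so $T$ is the direct sum of the $T_j=T\cap V_j$. For the same
reason, reduction modulo $\lambda$ is a bijection between the
isomorphism classes of simple $F[H]$-modules and of simple
$k_F[H]$-modules (\S15.5 of \cite{SerreRep}). So the $H$-modules
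$T_j/\lambda T_j$ are simple and pairwise non-isomorphic. A non-zero
$G$-submodule of $T/\lambda T$ contains one of them, and therefore all
of them. This proves the first assertion.

Now return to the original $F$. Any $G$-stable $\O_F$-lattice can be
scaled by a power of $\lambda$ to lie in $T$ but not in $\lambda T$.
It then maps onto the simple module $T/\lambda T$, so it equals $T$ by
Nakayama's Lemma.

\section{Lemmas for the Embedding Theorem}

\begin{lem}
\label{lift}
Every absolutely irreducible representation $\tau_1:G\to\Sp_{2n}(k_K)$
lifts to a homomorphism $\tau:G\to\Sp_{2n}(\O_K)$.
\end{lem}

\begin{proof}
Let $G$ act on the Lie algebra $M=\mathfrak{sp}_{2n}(k_K)$ by conjugation
through $\tau_1$. By Schur's Lemma $M^G$ consists of scalars, and a
scalar $a$ lies in $M$ only if $2a=0$. Thus $M^G=0$. Since
$\ell\nmid\#H$, we have $\Coh^i(H,M)=0$ for $i>0$, so inflation gives
$\Coh^2(G,M)\cong\Coh^2(L,M^H)$. Since $L$ is cyclic, the latter group
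is a quotient of $(M^H)^L=M^G$. (See \S6 of Chap.~VII and \S4 of
Chap.~VIII in \cite{SerreLF}.) Hence $\Coh^2(G,M)=0$.

As $\Sp_{2n}$ is smooth, for each $i\ge1$ there is an exact sequence
$$0\to M\to\Sp_{2n}(\O_K/\pi^{i+1})\to\Sp_{2n}(\O_K/\pi^i)\to1.$$
Its pullback along a lift $\tau_i:G\to\Sp_{2n}(\O_K/\pi^i)$ of $\tau_1$
splits, because $\Coh^2(G,M)=0$. A splitting lifts $\tau_i$ to a
homomorphism $\tau_{i+1}$ modulo $\pi^{i+1}$. Take
$\tau=\varprojlim\tau_i$.
\end{proof}

\begin{lem}
\label{trace}
If $E/K$ has degree $m$, then $\Sp_{2n}(\O_E)$ embeds in
$\Sp_{2nm}(\O_K)$.
\end{lem}

\begin{proof}
Let $f$ be the standard alternating form on $\O_E^{2n}$, and let $\delta$
generate the inverse different of $E/K$. Then
$\Tr_{E/K}(\delta f(x,y))$ is a perfect alternating $\O_K$-bilinear form
on $\O_E^{2n}$, and $\Sp_{2n}(\O_E)$ preserves it.
\end{proof}

For the rest of the paper we view $G$ as a subgroup of $\Aut(V,e)$,
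where $V=K^{2d}$ and $e$ is a non-degenerate alternating form. Let
$$D=\End_{K[G]}(V).$$
The adjoint $u'$ of $u\in\End_K(V)$ is defined by $e(ux,y)=e(x,u'y)$.
We have $g'=g^{-1}$ for $g\in G$, so $D$ is stable under $u\mapsto u'$.
If $V$ is simple, then $D$ is a division algebra. The next two lemmas
concern the following condition:
\begin{equation}
\label{star}
V\text{ is a simple $K[G]$-module, and }\{u\in D\mid u'=u\}=K.
\end{equation}

\begin{lem}
\label{field}
Suppose \eqref{star} holds. Then there is a field $F$ with
$K\subseteq F\subseteq D$ and $[F:K]\le2$, stable under $u\mapsto u'$,
such that $V$ is an absolutely simple $F[G]$-module.
\end{lem}

\begin{proof}
If $D=K$, take $F=K$. Otherwise $D$ contains an element $s\ne0$ with
$s'=-s$. Then $s^2$ is self-adjoint, so $F=K[s]$ is quadratic over $K$.
If $u\in D$ commutes with $s$, then so does $u'$. Hence $u+u'$ and
$s(u-u')$ are self-adjoint, so they lie in $K$, and $u\in F$.
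Thus $\End_{F[G]}(V)=F$, as required.
\end{proof}

\begin{lem}
\label{cyclic}
Suppose \eqref{star} holds, $d$ is even, and $G$ has a normal
$\ell$-subgroup $N\ne1$. Then $L$ embeds in $\Sp_d(\O_K)$.
\end{lem}

\begin{proof}
The group $N$ lies in the Sylow subgroup $L$, and
$[N,H]\subseteq N\cap H=1$, so $N$ is central in $G$. Let $q=\#L$ and
$z=c^{q/\ell}$. Then $z\in N$, so $z-1$ is a non-zero element of $D$ and
is invertible. Therefore every eigenvalue $\zeta$ of $c$ on $V$ has order
exactly $q$. The field
$$E=K(\zeta+\zeta^{-1})$$
is thus independent of $\zeta$. Let $m=[E:K]$. Every irreducible factor
of the characteristic polynomial of $c+c^{-1}$ has degree $m$, so $m$
divides $2d$.

Now $z+z^{-1}\in D$ is self-adjoint, so it is a scalar. Hence $K$
contains $\omega+\omega^{-1}$, where $\omega=\zeta^{q/\ell}$. Since
$\Q(\zeta+\zeta^{-1})/\Q(\omega+\omega^{-1})$ is Galois of degree
$q/\ell$, it follows that $m$ divides $q/\ell$. So $m$ is odd, and as
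$d$ is even, $2m$ divides $d$.

The matrix
$\left(\begin{smallmatrix}0&-1\\1&\zeta+\zeta^{-1}\end{smallmatrix}\right)$
has the distinct eigenvalues $\zeta^{\pm1}$, so it has order $q$.
With Lemma \ref{trace} we obtain
$$L\hookrightarrow\SL_2(\O_E)=\Sp_2(\O_E)\hookrightarrow
\Sp_{2m}(\O_K)\hookrightarrow\Sp_d(\O_K),$$
as required.
\end{proof}

\section{Proof of the Embedding Theorem}
\label{mainproof}

We argue by induction on $d$, for all $K$ and $G$ simultaneously.

Suppose first that $V$ is not simple, and let $U$ be a simple submodule.
If $V$ is an orthogonal sum of two non-zero submodules, apply the
induction hypothesis to the image of $G$ on each of them. If it is not,
then no proper non-zero submodule is non-degenerate, so $e$ vanishes on
$U$. Let $W$ be a $G$-stable complement of $U^\perp$. Then $e$ pairs $U$
and $W$ perfectly, so $U\oplus W$ is non-degenerate and
$V=U\oplus W\cong U\oplus U^*$. Thus $G$ acts faithfully on $U$, and a
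$G$-stable lattice in $U$ gives
$$G\hookrightarrow\GL_d(\O_K)\hookrightarrow\Sp_{2d}(\O_K).$$

Suppose next that $V$ is simple and some $u\in D\smallsetminus K$ is
self-adjoint. Then $E=K[u]$ is a field of degree $m>1$ over $K$, all of
whose elements are self-adjoint. Hence the formula
$$\Tr_{E/K}(a\,e_E(x,y))=e(ax,y)\quad\text{for all }a\in E$$
defines a non-degenerate alternating $G$-invariant $E$-bilinear form
$e_E:V\times V\to E$. So $G$ embeds in $\Sp_{2d/m}(E)$. By induction it
embeds in $\Sp_{2d/m}(\O_E)$, and by Lemma \ref{trace} in
$\Sp_{2d}(\O_K)$.

We may now assume that \eqref{star} holds. Take $F$ as in Lemma
\ref{field}, a uniformizer $\lambda$ of $F$, and a $G$-stable
$\O_F$-lattice $T$ in $V$. Since $u\mapsto u'$ preserves $\O_F$, the dual
$$T^\#=\{x\in V\mid e(x,T)\subseteq\O_K\}$$
is also a $G$-stable $\O_F$-lattice. By the Reduction Theorem,
$T^\#=\lambda^iT$ for some $i$. Multiplying $e$ by $\pi^j$ multiplies
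$T^\#$ by $\pi^{-j}$. As $[F:K]\le2$, we can therefore arrange that either
\begin{enumerate}
\item[(i)] $T^\#=T$, or
\item[(ii)] $F/K$ is a ramified quadratic extension and
$T^\#=\lambda^{-1}T$.
\end{enumerate}
In case (i) the form $e$ is perfect on $T$, and
$G\subseteq\Aut(T,e)\cong\Sp_{2d}(\O_K)$.

In case (ii) the form $e$ is $\O_K$-valued on $T$, and its reduction
$T\times T\to k_K$ has kernel $\pi T^\#=\lambda T$. It thus induces a
non-degenerate alternating $G$-invariant form on $T/\lambda T$, a space
of dimension $d$ over $k_F=k_K$. In particular, $d$ is even. The
resulting representation $G\to\Sp_d(k_K)$ is absolutely irreducible by
the Reduction Theorem, so by Lemma \ref{lift} it lifts to
$$\tau:G\to\Sp_d(\O_K).$$
If $\tau$ is injective, we are done. Otherwise, $\ker(\tau)$ is a
non-trivial normal subgroup of $G$. It is an $\ell$-group, since it lies
in the kernel of $\Aut_{\O_F}(T)\to\Aut(T/\lambda T)$, which is a
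pro-$\ell$ group. Lemma \ref{cyclic} now gives a homomorphism
$$\psi:G\to G/H\cong L\hookrightarrow\Sp_d(\O_K)$$
with kernel $H$. Since $\ker(\tau)\cap H=1$, the direct sum
$\tau\oplus\psi$ embeds $G$ in $\Sp_{2d}(\O_K)$. \qed

\end{document}
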